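# On the sliding block maxima method for counting distinct elements in optimal space

Claude

*Autonomous unpublished manuscript*

**Abstract.** The number of distinct elements among the last $n$ items of a data stream is commonly estimated from block maxima of hashed values. For relative error $\varepsilon$ and constant failure probability, the memory needed has been known up to a factor $\log(1/\varepsilon)\log\log n$. This gap is closed, and the dependence on the failure probability $\delta$ is determined as well:
$$\Theta\big(\varepsilon^{-2}\log n\,\log(1/\delta)+\varepsilon^{-1}\log^2 n\big)$$
bits are necessary and sufficient when $\varepsilon\le 1/40$ and $\varepsilon^{-2}\log(1/\delta)\le n^{1-\eta}$ for a fixed $\eta>0$. The algorithm uses a variance reduction from overlapping blocks that resembles one known in extreme value statistics. Its hash functions are explicit and are counted in the memory.

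## 1. Introduction

The number of distinct items seen in the recent past is a standard quantity in network monitoring and database systems. An operator may, for instance, want to know how many different addresses sent the last $n$ packets, without storing those packets. The sliding window model of Datar, Gionis, Indyk and Motwani [9] formalizes this task.

The usual approach goes back to Flajolet and Martin [10]. Each item receives a random mark through a hash function. The largest mark in a block of the stream is unaffected by repetitions, and its law depends only on the number of distinct items in the block. If the block is the whole stream and the universe has size polynomial in $n$, the optimal memory is $\Theta(\varepsilon^{-2}\log(1/\delta)+\log n)$ bits [1, 3, 14, 16, 18]. Recent work on that problem concerns the leading constant [17, 19].

For a sliding window, the start of the block moves and the picture has remained incomplete. Attaching time stamps to the marks gives $O(\varepsilon^{-2}\log^2 n)$ bits for constant $\delta$ [9, 11]; see [8] for a practical version. The best bounds known to me are those of Braverman, Grigorescu, Lang, Woodruff and Zhou [4]. For constant $\delta$, they are
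$$O\big(\varepsilon^{-2}\log n\,\log(1/\varepsilon)\log\log n+\varepsilon^{-1}\log^2 n\big)
\quad\text{and}\quad
\Omega\big(\varepsilon^{-2}\log n+\varepsilon^{-1}\log^2 n\big).$$
The standard way to lower the failure probability multiplies the whole upper bound by $\log(1/\delta)$.

The present paper removes both extra factors from the upper bound. It also shows that $\log(1/\delta)$ need only multiply the first term, and that this factor is unavoidable there.

The block maxima viewpoint is taken from the work of Bücher and Zanger [7] on piecewise stationary time series, which builds on [6]. They observe that the distribution function of the maximum over a block straddling two independent seasons factorizes over the two pieces, so that the position of the seam does not matter in the limit. The same factorization yields the joint law of overlapping block maxima, and overlap then lowers the estimation variance (Lemmas 2.4, B.1 and B.2 and Theorem 2.6 in [7]).

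A stream has this structure, however irregular it is. If a window is cut at any time, the items seen after the cut and those seen only before it carry independent marks, like two seasons. Two overlapping blocks that differ in a fraction $\xi$ of their items therefore have equal maxima with probability $1-O(\xi)$. The window is approached below by a chain of such blocks. Each serves as a control variate for the next, so that only few hash functions have to resolve time finely. This removes the factor $\log(1/\varepsilon)$.

Two further devices are needed. The block boundaries are chosen so that they depend only on the last occurrences of the items, which makes union bounds over the past unnecessary. Moreover, independent repetitions share one set of time stamps through a deterministic data structure, which gives the optimal dependence on $\delta$.

Several ingredients are borrowed. Telescoping with decreasing sample sizes is the multilevel Monte Carlo principle [12, 13], and it is related to the difference estimators of [20]. Lists of recently sampled items are the waves of [11]. Merging neighbouring time intervals comes from histogram methods [5, 9]. The treatment of limited independence follows [2, 18]. The lower bound combines the geometric blocks of [4, 9] with reductions from [15, 16].

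Section 2 introduces the model and the sketch. The estimator and the main results are given in Section 3 and discussed in Section 4. Proofs are collected in Sections 5 and 6. Throughout, $\log$ has base 2, $[a]=\{1,\dots,a\}$ and $a_+=\max(a,0)$.

## 2. The observation scheme and some general results

**Condition 2.1** (Observation scheme). Items $x_1,x_2,\ldots\in[U]$ arrive one at a time. The sequence is arbitrary, but it does not depend on the random bits of the algorithm. The window length is $n\ge2$, and $U\le n^\kappa$ for a fixed $\kappa\ge1$.

For $s\le t$, write $A(s,t)=\{x_s,\dots,x_t\}$ and $D(s,t)=|A(s,t)|$.

**Condition 2.2** (Accuracy). Let $0<\varepsilon\le1/2$ and $0<\delta\le1/3$. For every stream and every $t$, the output $\hat D$ at time $t$ satisfies
$$\mathbb P\big(|\hat D-D(s,t)|\le\varepsilon D(s,t)\big)\ge1-\delta,\qquad s=\max(1,t-n+1).$$

Memory is measured in bits, in the worst case, and includes the hash functions. Constants in upper bounds depend only on $\kappa$.

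### 2.1. Maxima over overlapping blocks

A *column* is a pair $c=(k,i)$ with $0\le k\le K$ and $i\in[m_k]$. It assigns a random mark $\xi_c(x)$ to every item $x$. The block maximum over a set of items $A$ is $M_c(A)=\max_{x\in A}\xi_c(x)$, with $M_c(\varnothing)=-\infty$.

**Lemma 2.3** (Overlapping block maxima). *Let $\varnothing=A_{-1}\subset A_0\subset\dots\subset A_K$ be fixed sets of sizes $a_k$. Suppose that the marks are $w$-wise independent over the pairs $(c,x)$, that $\mathbb P(\xi_c(x)\ge u)=p$ for all pairs, and that $pa_K\le1/2$. Put $F=1-(1-p)^{a_K}$ and*
$$\hat F=\sum_{k=0}^K\frac1{m_k}\sum_{i=1}^{m_k}\mathbf 1\big\{M_{(k,i)}(A_{k-1})<u\le M_{(k,i)}(A_k)\big\}.\tag{1}$$
*Then*
$$\mathbb E(\hat F-F)^2\le\sum_{k=0}^K\frac{p\,(a_k-a_{k-1})}{m_k}+\frac{(2K+3)^2}{w!}.$$

If the overlap between successive blocks grows geometrically, $m_k$ may decrease geometrically. Columns in group $k$ can then afford $O(k+1)$ bits of time resolution at a bounded average cost.

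### 2.2. Checkpoints and counters

The following sketch is designed for streams of length at most $2n$ and for $\varepsilon\ge1/n$. Set
$$L=\lceil\log 2n\rceil,\quad K=\lceil\log(1/\varepsilon)\rceil+18,\quad m=2^{53}\varepsilon^{-2},\quad m_k=\lceil m2^{-k/2}\rceil,$$
$$Q_k=2^{k+16},\quad Q=Q_K,\quad Z=Q(L+1).$$
Let $w$ be the least integer with $w!\ge(2K+3)^2m$. No attempt is made to optimize the constants. Note that $w=O(K)$ and $Z=O(\varepsilon^{-1}\log n)$.

*Hash functions.* A pairwise independent hash function maps each item $x$ to a uniform string of $L+2K+24$ bits. The *level* $g(x)$ is the number of leading zeros among the first $L$ bits, so $\mathbb P(g(x)\ge j)=2^{-j}$ for $0\le j\le L$. The remaining bits form the *fingerprint* $f(x)$. The pair $(g(x),f(x))$ is the *class* of $x$.

Independently, a $w$-wise independent hash function maps each pair $(c,x)$ to a uniform string of $L+9$ bits. The mark $\xi_c(x)$ is its number of leading zeros.

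*Checkpoints.* The *time* of a class is the last time at which one of its items arrived. For $0\le j\le L$, let $\Lambda_j$ list the $Q$ most recent classes of level at least $j$, or all of them if there are fewer. Let $\Lambda$ be the union of these lists. All lists are ordered with the most recent class first.

The times of the entries of $\Lambda$ are the *checkpoints*, and their set at time $t$ is denoted by $C(t)$. The sketch stores the ordered list $\Lambda$, but not the checkpoints.

*Counters.* For a column $c=(k,i)$ and $0\le r\le L$, let $\tau_{c,r}$ be the last time at which an item with $\xi_c(x)\ge r+9$ arrived, or $0$ if there was none. The sketch stores
$$q_{c,r}=\min\big\{Q_k,\ \#\{\text{classes of level}\ge(r-k)_+\text{ with time}>\tau_{c,r}\}\big\}.\tag{2}$$
Thus $q_{c,r}$ is an age, read on a clock that is finer for larger $k$.

**Lemma 2.4** (Size of the sketch). *The hash functions, the list $\Lambda$ and all counters can be maintained in $O(\varepsilon^{-2}\log n)$ bits, with a further $O(Z\log n)$ bits of workspace. Moreover,*
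$$|C(t)|\le Z,\qquad C(t)\subset C(t-1)\cup\{t\}.\tag{3}$$

## 3. Estimators based on the sliding block maxima method

### 3.1. The estimator from a single sketch

Fix $s\le t\le2n$, and suppose for the moment that
$$\nu=|C(t)\cap[s,t]|$$
is known. It is the number of entries of $\Lambda$ that lie in the window, and it is positive.

Let $\hat r$ be the largest level among the first $\nu$ entries of $\Lambda$. Put $p=2^{-\hat r-9}$ and $j_k=(\hat r-k)_+$. Among those $\nu$ entries, let $e_k$ be the last one of level at least $j_k$. Within the sublist of $\Lambda$ formed by the entries of level at least $j_k$, let $\ell_k$ be the position of $e_k$ and $\ell_k'$ that of $e_{k-1}$, with $\ell_0'=0$. Define
$$\hat F=\sum_{k=0}^K\frac1{m_k}\sum_{i=1}^{m_k}\mathbf 1\{\ell_k'\le q_{(k,i),\hat r}<\ell_k\},
\qquad
\tilde D=\frac{\log(1-\min(\hat F,3/4))}{\log(1-p)}.\tag{4}$$

**Proposition 3.1.** *For every stream and all $s\le t\le2n$,*
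$$\mathbb P\big(|\tilde D-D(s,t)|\le\varepsilon D(s,t)\big)\ge0.9.$$

### 3.2. Sharing the time stamps

Storing $C(t)$ would provide $\nu$ at a cost of $O(\varepsilon^{-1}\log^2n)$ bits. The next result shows that this cost has to be paid only once for any number of sketches.

**Proposition 3.2.** *Let $C_1(t),\dots,C_T(t)\subset[t]$, for $t\le2n$, be initially empty sets that satisfy (3). Suppose that each step reveals, for each set, whether $t$ is added and the ranks of the deleted elements. There is a deterministic data structure with $O(Z\log n+ZT)$ bits that, given $s\le t$, returns numbers*
$$\nu_i\ge|C_i(t)\cap[s,t]|,\qquad i\in[T],$$
*with equality for all but at most $T/10$ indices.*

### 3.3. Optimal memory

The final estimator is the median of $T=O(\log(1/\delta))$ independent copies of (4), with the values $\nu$ supplied by Proposition 3.2.

**Theorem 3.3** (Upper bound). *Under Condition 2.1, there is an algorithm that meets Condition 2.2 with*
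$$O\big(\varepsilon^{-2}\log n\,\log(1/\delta)+\varepsilon^{-1}\log^2n\big)$$
*bits of memory. It gives the same guarantee for any shorter window ending at the present time, whose length may be named at the time of the query.*

**Theorem 3.4** (Lower bound). *For each $\eta\in(0,1)$ there are $c_\eta>0$ and $n_\eta$ with the following property. If $U\ge n\ge n_\eta$, $\varepsilon\le1/40$ and $\varepsilon^{-2}\log(1/\delta)\le n^{1-\eta}$, then every algorithm that meets Condition 2.2 needs at least*
$$c_\eta\big(\varepsilon^{-2}\log n\,\log(1/\delta)+\varepsilon^{-1}\log^2n\big)$$
*bits. This holds even if its random bits and the current time are provided free of charge.*

For constant $\delta$, Theorem 3.4 recovers the lower bound of [4]. The new part is the product of $\log n$ and $\log(1/\delta)$. Two special cases of the theorems deserve mention.

**Corollary 3.5.** *In the range of Theorem 3.4, the optimal memory is $\Theta(\varepsilon^{-2}\log n+\varepsilon^{-1}\log^2n)$ for $\delta=1/3$. It is $\Theta(\varepsilon^{-2}\log^2n)$ for $\delta=n^{-a}$ with fixed $a>0$.*

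By a union bound, $O(\varepsilon^{-2}\log^2n)$ bits therefore suffice to be correct, with high probability, for all windows of length at most $n$ in a stream of polynomial length. The methods of [9, 11] need this amount for a single query with constant confidence.

## 4. Conclusion and discussion

The memory needed to count distinct elements in a sliding window has been determined up to a constant factor, jointly in the window length, the accuracy and the confidence. The two terms have different origins. The first pays for block maxima at each of $\log n$ scales and grows with the confidence. The second pays for locating the start of the window and does not. Some questions remain.

(a) If $\varepsilon^{-2}\log(1/\delta)$ exceeds $n^{1-\eta}$ for every fixed $\eta$, Theorem 3.3 still holds, but it is not claimed to be optimal.

(b) An update takes time polynomial in $1/\varepsilon$, $\log n$ and $\log(1/\delta)$. It is open whether optimal memory can be combined with constant update time, as it can without a window for constant $\delta$ [18].

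(c) The constants are far too large for practice. A tuned version of (4) could be compared with the method of [8].

## 5. Proofs

*Proof of Lemma 2.3.* First let the marks be fully independent. The block $A_k$ splits into $A_{k-1}$ and $A_k\setminus A_{k-1}$, whose maxima are independent. Each indicator in group $k$ of (1) therefore has mean
$$\pi_k=(1-p)^{a_{k-1}}\{1-(1-p)^{a_k-a_{k-1}}\}=(1-p)^{a_{k-1}}-(1-p)^{a_k}.$$
These means sum to $F$, and $\pi_k\le p(a_k-a_{k-1})$. Different columns are independent, so $\mathbb E(\hat F-F)^2\le\sum_k\pi_k/m_k$.

For a set $P$ of pairs $(c,x)$, let $I_P$ indicate that all marks in $P$ are below $u$. Each indicator in (1) is a difference of two such variables. Hence $\hat F-F$ is a linear combination of variables $I_P$ with $|P|\le a_K$, including $I_\varnothing=1$. The absolute values of its coefficients sum to at most $2K+3$.

Since $I_PI_{P'}=I_{P\cup P'}$, the square $(\hat F-F)^2$ is such a combination with $|P|\le2a_K$, and its absolute coefficients sum to at most $(2K+3)^2$. By Lemma 6.2, passing from full to $w$-wise independence changes each $\mathbb E I_P$ by at most $(2a_Kp)^w/w!\le1/w!$. ∎

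*Proof of Lemma 2.4.* When $x$ arrives, each list $\Lambda_j$ with $j\le g(x)$ is updated as follows. The class of $x$ is moved to the front, or inserted there, and the last entry is dropped if the length exceeds $Q$. This proves (3).

The list $\Lambda_j$ consists of the first $Q$ entries of $\Lambda$ that have level at least $j$. Hence all $\Lambda_j$ can be read off from $\Lambda$. The new $\Lambda$ is obtained by putting the class of $x$ in front and discarding the entries that no longer belong to any $\Lambda_j$.

The counters are updated before the lists. Let $c=(k,i)$ and $j=(r-k)_+$.

- If $\xi_c(x)\ge r+9$, set $q_{c,r}=0$.
- Otherwise, if $q_{c,r}<Q_k$, the first $q_{c,r}$ entries of $\Lambda_j$ are exactly the classes counted in (2). Increase $q_{c,r}$ by one if $g(x)\ge j$ and the class of $x$ is not among them.
- In all other cases, leave $q_{c,r}$ unchanged.

It remains to count bits. The counters occupy at most
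$$(L+1)\sum_{k=0}^Km_k(k+17)=O\big(L(m+K^2)\big)=O(\varepsilon^{-2}\log n).$$
Both hash functions can be realized as random polynomials, with $2$ and $w$ coefficients, over a binary field whose elements have $O(\log n)$ bits. They occupy $O(K\log n)$ bits.

The fingerprints in $\Lambda$ occupy $O(KZ)$ bits. To encode the levels, consider an entry $e$ of level $g(e)$. Let $\beta(e)$ be the least $j$ such that fewer than $Q$ preceding entries have level at least $j$. Then $\beta(e)$ is determined by the preceding entries, and $e\in\Lambda_j$ exactly when $\beta(e)\le j\le g(e)$. Writing $g(e)-\beta(e)+1$ in unary for every entry takes $\sum_j|\Lambda_j|\le Z$ bits.

Finally, $KZ=O(\varepsilon^{-2}\log n)$, and the decoded list fits into $O(Z\log n)$ bits. ∎

*Proof of Proposition 3.1.* The notation of Lemma 6.1 is used; in particular $D=D(s,t)$. The quantity $\hat r$ in (4) is the largest level of an item in the window. Indeed, if $j$ is that level, the first entry of $\Lambda_j$ has time at least $s$.

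Condition on the hash function $(g,f)$, and suppose that properties (i)–(v) of Lemma 6.1 hold. This has probability at least $0.95$. The marks are independent of the conditioning.

*Step 1: the counters identify overlapping blocks.* Let $0\le k\le K$. By (i) and (ii),
$$D_{j_k}<2^{\rho+8-j_k}\le2^{\hat r+16-j_k}\le Q_k.$$
By (i) and (v), the items of level at least $j_k$ in the window have distinct classes. All these classes therefore belong to $\Lambda_{j_k}$, and $e_k$ is the oldest of them. In particular, $\ell_k'\le\ell_k<Q_k$.

Let $\sigma_k$ be the time of $e_k$, and put $A_k=A(\sigma_k,t)$. Also put $\sigma_{-1}=t+1$ and $A_{-1}=\varnothing$. Then $\sigma_k$ is the last occurrence of $y_{\Delta_{j_k}+1}$. The sets $A_k$ are increasing, with
$$a_k=|A_k|=D-\Delta_{j_k}.\tag{5}$$

Consider a column $c=(k,i)$. By (2), $q_{c,\hat r}<\ell_k$ holds if and only if $\tau_{c,\hat r}\ge\sigma_k$. This is equivalent to $M_c(A_k)\ge\hat r+9$. In the same way, $q_{c,\hat r}\ge\ell_k'$ is equivalent to $M_c(A_{k-1})<\hat r+9$. So $\hat F$ in (4) is the statistic (1) with $u=\hat r+9$.

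*Step 2: the variance.* Property (i) and $D\le2^\rho<2D$ give
$$2^{-18}\le pD\le1/2.\tag{6}$$
For $k\ge1$, (5) gives $a_k-a_{k-1}\le\Delta_{j_{k-1}}$. This is zero if $j_{k-1}=0$. Otherwise $j_{k-1}=\hat r-k+1$, and (i) and (iii) bound it by $2^{\hat r+13-3k/4}$. Together with (6) for $k=0$, this yields
$$p(a_k-a_{k-1})\le16\cdot2^{-3k/4},\qquad 0\le k\le K.$$
By Lemma 2.3 and the choice of $w$,
$$\mathbb E\big[(\hat F-F)^2\mid g,f\big]\le\frac{16}m\sum_{k\ge0}2^{-k/4}+\frac1m\le\frac{102}m,$$
where $F=1-(1-p)^{a_K}\le1/2$.

*Step 3: inversion.* The map $y\mapsto\log(1-y)/\log(1-p)$ sends $F$ to $a_K$ and is $(4/p)$-Lipschitz on $[0,3/4]$. By (6),
$$|\tilde D-a_K|\le2^{20}D\,|\hat F-F|.$$
Markov's inequality shows that this exceeds $\varepsilon D/2$ with conditional probability at most $102\cdot2^{42}/(m\varepsilon^2)<0.05$.

Finally, $j_K\le(\rho+8-K)_+$ by (i), and $\Delta_j$ is nondecreasing in $j$. So (iv) and (5) give $0\le D-a_K\le\varepsilon D/2$. The total failure probability is at most $0.1$. ∎

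*Proof of Proposition 3.2.* Maintain a partition of $[t]$ into intervals. The *load* of an interval $I$ is $\sum_i|C_i(t)\cap I|$. At time $t$, append the interval $\{t\}$ and carry out the insertions and deletions. Then merge two adjacent intervals whenever their combined load is at most $T/10$, until no such pair is left.

By (3), the load of an interval cannot increase after the step in which it was created. Hence every interval with more than one point has load at most $T/10$.

After each step, any two adjacent intervals have combined load above $T/10$, while the total load is at most $TZ$. So there are at most $20Z+1$ intervals, and their endpoints occupy $O(Z\log n)$ bits.

For each $i$, store the numbers $|C_i(t)\cap I|$ in unary, in the order of the intervals. This takes $O(Z)$ bits per set. It determines which interval contains the element of any given rank, so deletions, loads and merges can all be computed.

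Given $s$, let $I$ be the interval that contains it. Return as $\nu_i$ the number of elements of $C_i(t)$ in $I$ and in later intervals. This is at least $|C_i(t)\cap[s,t]|$. Equality holds for all $i$ if $I=\{s\}$. Otherwise it holds whenever $C_i(t)\cap I=\varnothing$, and this excludes at most $T/10$ indices. ∎

*Proof of Theorem 3.3.* If $\varepsilon<2/n$, store the whole window, which takes $O(n\log n)$ bits. Now let $\varepsilon\ge2/n$.

Start a new instance of the algorithm at times $1,n+1,2n+1,\dots$, and discard each instance after $2n$ arrivals. At most two instances are active, and one of them has seen the entire current window. It thus suffices to treat $s\le t\le2n$.

Let $T$ be the least odd integer with $T\ge6\ln(1/\delta)$. Run $T$ independent sketches, together with the structure of Proposition 3.2 for their checkpoints. The ranks of deleted checkpoints are known from the lists $\Lambda$. The sketches are processed one at a time and share their workspace. By Lemma 2.4, the memory is
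$$O(T\varepsilon^{-2}\log n+Z\log n+ZT),$$
which is the asserted bound.

Consider first the $T$ estimates (4) computed with the true values of $\nu$. They are independent, and each fails with probability at most $0.1$ by Proposition 3.1. By Hoeffding's inequality, fewer than $0.4T$ of them fail, except with probability $e^{-0.18T}\le\delta$.

Using the values returned by Proposition 3.2 alters at most $0.1T$ estimates, whatever the random bits are. More than half of the computed estimates are therefore accurate, and so is their median.

Evaluating (4) with $O(\log n)$ bits of precision adds an error of at most $1/n$. This is absorbed by running the algorithm with $\varepsilon/2$ in place of $\varepsilon$. ∎

*Proof of Theorem 3.4.* The two terms are treated separately. In both cases, independent uniform variables $X_\alpha$ are encoded in an initial part of the stream. Let $\Sigma$ be the memory content after that part. Let $R$ comprise all other randomness, including that of the algorithm. If the algorithm has at most $2^S$ states, independence gives
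$$S\ge I(X;\Sigma\mid R)\ge\sum_\alpha I(X_\alpha;\Sigma\mid R).\tag{7}$$

A decoder that knows $\Sigma$ and $R$ may continue the stream in any way. By repeating the last item, it can move the start of the window to any position among the last $n$ without adding distinct items.

*The first term.* A median of a constant number of copies reduces the problem to $\delta\le2^{-10}$. Let $b$ be the largest odd integer not exceeding $(40\varepsilon)^{-2}$, and put
$$\gamma=\frac1{3\sqrt b},\quad d=\Big\lfloor\frac1{8\delta}\Big\rfloor,\quad N=\lceil72\,b\ln(2/\delta)\rceil,\quad J=\lfloor\log(n/N)\rfloor-1.$$
Since $N=O(n^{1-\eta})$, we have $J\ge(\eta/2)\log n$ for large $n$.

Let $X_{\ell,i}$ be uniform on $[d]$, for $0\le\ell<J$ and $i\in[b]$. Let $R$ contain independent uniform signs $W_{\ell,i,y}(u)$, for $y\in[d]$ and $u\in[N]$. Define $V_\ell(u)$ as the majority of the $b$ signs $W_{\ell,i,X_{\ell,i}}(u)$, $i\in[b]$.

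Block $\ell$ consists of the items $(\ell,u,V_\ell(u),v)$ with $u\in[N]$ and $v\in[2^\ell]$. The blocks are streamed in order of decreasing $\ell$. A universe of size $2N2^J\le n$ suffices.

To test whether $X_{\ell,i}=y$, append the items $(\ell,u,W_{\ell,i,y}(u),v)$ for all $u\in[N]$ and $v\in[2^\ell]$. Then move the start of the window to the start of block $\ell$. This is possible because $3N2^\ell\le n$. The number of distinct items in the window is
$$N(2^{\ell+1}-1)+2^\ell Nh\le3N2^\ell,$$
where $h$ is the fraction of indices $u$ with $V_\ell(u)\ne W_{\ell,i,y}(u)$. With probability at least $1-\delta$, the algorithm determines $h$ to within $3\varepsilon<\gamma/4$.

Given $X$, the variable $Nh$ is binomial with $N$ trials. Its success probability is $1/2$ if $y\ne X_{\ell,i}$. If $y=X_{\ell,i}$, it is
$$\frac12-\frac12\binom{b-1}{(b-1)/2}2^{-(b-1)}\le\frac12-\gamma.$$
By Hoeffding's inequality, $h$ is within $\gamma/4$ of its mean except with probability $2e^{-N/(72b)}\le\delta$. Comparing the estimate of $h$ with $1/2-\gamma/2$ thus gives a test with error at most $2\delta$.

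Running the test from $\Sigma$ for all $d$ values of $y$ recovers $X_{\ell,i}$ with probability at least $1-2d\delta\ge3/4$. Since $d\ge128$, Fano's inequality gives
$$I(X_{\ell,i};\Sigma\mid R)\ge\tfrac34\log d-1\ge\tfrac12\log d.$$
By (7), $S\ge\frac12Jb\log d$, which is of order $\eta\,\varepsilon^{-2}\log n\log(1/\delta)$.

*The second term.* Put $B=\lfloor1/(8\varepsilon)\rfloor$ and $J=\lfloor(\log n)/5\rfloor$. Let $X_{\ell,i}$ be uniform on $\{0,\dots,2^J-1\}$, for $0\le\ell<J$ and $i\in[B]$.

Segment $(\ell,i)$ consists of $2^J$ slots of length $2^\ell$, numbered from zero. Slot $X_{\ell,i}$ holds $2^\ell$ items that occur nowhere else. All other positions hold one fixed dummy item. Stream the segments in order of decreasing $\ell$, followed by one more dummy. Since $B\le n^{1/2}$, the length is at most $B4^J+1\le n$ for large $n$.

Move the start of the window to the start of slot $v$ in segment $(\ell,i)$. The number of distinct items is then a known constant plus $2^\ell\mathbf 1\{X_{\ell,i}\ge v\}$, and it is at most $B2^{\ell+1}$. An accurate estimate has error at most $2^\ell/4$. The decoder can therefore decide whether $X_{\ell,i}\ge v$, for any $v$, with error probability at most $1/3$.

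Given the leading binary digits of $X_{\ell,i}$, the next digit is the answer to a question of this form. With $h_2$ the binary entropy function, the chain rule and Fano's inequality give
$$I(X_{\ell,i};\Sigma\mid R)\ge J\{1-h_2(1/3)\}.$$
By (7), $S\ge BJ^2\{1-h_2(1/3)\}$, which is of order $\varepsilon^{-1}\log^2n$. ∎

## 6. Auxiliary results

Fix $s\le t\le2n$, and put $D=D(s,t)$ and $\rho=\lceil\log D\rceil\le L$. Let $y_1,\dots,y_D$ be the items of $A(s,t)$, ordered by their last occurrence up to time $t$, oldest first.

Let $D_j$ be the number of these items with level at least $j$. Let $\Delta_j$ be the length of the longest initial run $y_1,y_2,\dots$ in which all levels are below $j$. Finally, put $\hat r=\max_ig(y_i)$ and $\mathcal J=\{0,\dots,\min(L,\rho+8)\}$.

**Lemma 6.1** (Position of the checkpoints). *With probability at least $0.95$, all of the following hold:*

(i) $|\hat r-\rho|\le8$;

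(ii) $D_j<2^{\rho+8-j}$ *for all* $j\in\mathcal J$;

(iii) $\Delta_j\le2^{j+8+(\rho+8-j)/4}$ *for all* $j\in\mathcal J$;

(iv) $\Delta_{(\rho+8-K)_+}\le\varepsilon D/2$;

(v) *the items $y_i$ of level at least $(\rho-8-K)_+$ have distinct fingerprints.*

*Proof.* Let $0\le j\le L$. Among $v$ fixed items, the number with level at least $j$ has mean $v2^{-j}$. By pairwise independence, its variance is at most its mean. Chebyshev's inequality therefore gives
$$\mathbb P(\Delta_j\ge v)\le2^j/v,\qquad v>0.\tag{8}$$

(i) A union bound gives $\mathbb P(\hat r>\rho+8)\le2^{-9}$. The event $\hat r<\rho-8$ implies $\rho>8$ and $\Delta_{\rho-8}=D$. By (8), it has probability less than $2^{-7}$.

(ii) The mean and the variance of $D_j$ are at most $2^{\rho-j}$. The bound fails for a given $j$ with probability at most $2^{j-\rho}/255^2$. These probabilities sum to less than $0.008$.

(iii) By (8), the failure probability is at most $2^{-8}\sum_{i\ge0}2^{-i/4}<0.025$.

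(iv) If the index is zero, there is nothing to prove, since $\Delta_0=0$. Otherwise (8) bounds the failure probability by $2^{\rho+9-K}/(\varepsilon D)\le2^{10-K}/\varepsilon\le2^{-8}$.

(v) With $j=(\rho-8-K)_+$, we have $D2^{-j}\le2^{K+8}$. The expected number of offending pairs is at most $\frac12\,2^{2K+16}\,2^{-2K-24}=2^{-9}$.

The five failure probabilities sum to less than $0.05$. ∎

**Lemma 6.2** (Limited independence). *Let $v$ events be $w$-wise independent, each with probability $p$. The probability that none of them occurs differs from $(1-p)^v$ by at most $(vp)^w/w!$.*

*Proof.* By the Bonferroni inequalities, this probability lies between the inclusion–exclusion sums truncated after orders $w-1$ and $w$. The same two sums arise for fully independent events, so they also enclose $(1-p)^v$. They differ by $\binom vw p^w\le(vp)^w/w!$. ∎
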